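# A concept emerges by a jump: the critical sample size of unsupervised Hebbian learning at positive load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Hopfield network whose couplings are built, without labels, from $M$ noisy examples of quality $r$ for each of $K=\alpha N$ archetypes. For large and very noisy datasets, Agliari, Alemanno, Barra and De Marzo predicted that archetypes emerge through a continuous transition, ruled by $\rho=\alpha/(Mr^4)$ and located at $\rho=2/\pi$ at zero temperature. We study this limit rigorously, without assuming replica symmetry, and find a different picture. At every positive load and temperature, the largest overlap with an archetype either vanishes or exceeds an explicit bound, so its onset cannot be continuous. At small load, and at any positive temperature at which the dataset noise is glassy, the critical sample size is
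$$M_c=\alpha r^{-4}\big[1+2\ell_*\alpha^{1/4}+o(\alpha^{1/4})\big].$$
The constant $2\ell_*\approx3.52$ is explicit and does not depend on the temperature. At $M_c$ the overlap with a single archetype, measured in units of $\alpha^{3/16}$, jumps from zero to a value that we compute.

---

The statistical mechanics of the Hopfield model [1] describes a network that is handed the patterns it must store. A network that learns only sees corrupted copies of them, and one wants to know how many copies it needs. Fontanari [2] addressed this question by the replica method, and simulations [3] supported the first-order transition predicted by mean-field theory. Agliari, Alemanno, Barra and De Marzo [4] related the problem to Boltzmann machines and identified the scale $M\sim\alpha r^{-4}$. On this scale they predicted a second-order transition. Later work has treated supervised rules [5], dense networks with one step of replica symmetry breaking [6], and spectral criteria for generalization [7].

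On the rigorous side, the free energy of the Hopfield model with noiseless patterns was recently identified [8,9]. For a single pattern in a Sherrington–Kirkpatrick (SK) spin glass, the ferromagnetic boundary predicted by Toulouse [10] has been studied in [11,12]. The small-field behaviour of the SK model is now understood as well [13,14]. To our knowledge, neither the order nor the position of the learning transition has been established for extensively many archetypes.

Two approximations enter the prediction of [4]. One is replica symmetry. The other treats the examples of the non-retrieved archetypes as independent, which erases the interference among archetypes. We remove both. The network then becomes a Hopfield model with Gaussian synaptic noise, a model studied at the replica-symmetric level by Sompolinsky [15]. Near its transition, the interference among archetypes is a singular perturbation, and we compute its effect exactly to leading order.

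Section A defines the model. Section B treats arbitrary loads, and Section C gives the critical sample size at small load. All proofs are in the Supplementary Information.

## Results

### A. The model

The archetypes $\xi^1,\dots,\xi^K$ are independent and uniform in $\{-1,1\}^N$. The examples are $\eta_i^{\mu,a}=\xi_i^\mu\chi_i^{\mu,a}$ for $a\le M$, where the $\chi_i^{\mu,a}$ are independent signs with mean $r$. The Hamiltonian is
$$\mathcal H(\sigma)=-\frac1{2N}\sum_{\mu,a}(\eta^{\mu,a}\cdot\sigma)^2,\qquad\sigma\in\{-1,1\}^N.$$
As in [4], we let $N,M\to\infty$ and $r\to0$, with
$$\frac KN\to\alpha\in(0,\infty),\qquad\frac K{NMr^4}\to\rho\in(0,\infty),\qquad\lambda:=\rho^{-1/2}.$$
The size $M$ may diverge at any rate. We measure the temperature in units of the noise, so that the Gibbs weight is $\exp(-\beta\mathcal H/\sqrt{KM/N})$. The rescaled inverse temperature of [4] is then $b=\beta\lambda$, and the equations proposed there read
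$$\bar m=\mathbb E\tanh\big(b\bar m+bZ\sqrt{\rho\bar q}\big),\qquad\bar q=\mathbb E\tanh^2\big(b\bar m+bZ\sqrt{\rho\bar q}\big),\tag{1}$$
with $Z$ standard Gaussian.

Let $m^{(1)}\ge m^{(2)}$ be the two largest among the overlaps $|\xi^\mu\cdot\sigma|/N$. We say that a property holds *at equilibrium* if, for some $c>0$ and with probability tending to one over the dataset, it fails with Gibbs probability at most $e^{-cN}$.

### B. Arbitrary load: the overlap has a gap

**Theorem 1.** *Let $\alpha,\beta,\lambda>0$, put $b=\beta\lambda$, and define $m_0>0$ by*
$$m_0^2=\frac{3\alpha}{b^3\,[\alpha+b(1+\sqrt\alpha)^2]}.$$
*For every $\delta>0$, at equilibrium $m^{(1)}\notin[\delta,m_0-\delta]$. If $\lambda<1$, then at equilibrium $m^{(1)}<\delta$.*

Thus no archetype is retrieved when $\rho>1$, and any onset of retrieval is a jump of size at least $m_0$. The continuously growing branch of (1) does not describe the equilibrium near its onset at any $\alpha>0$.

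### C. Small load: the critical sample size

Fix $\beta>1$. The function that governs the transition is
$$V_\ell(y)=y^6-c_\ell S(y),\qquad S(y)=\arcsin y-y\sqrt{1-y^2},\qquad c_\ell=\frac{27}{8\sqrt2\,\ell^2},\tag{2}$$
for $y\in[0,1]$ and $\ell\in(0,\infty]$. Put
$$\ell_*=\Big(\frac{27}{8\sqrt2}\min_{0<y\le1}\frac{S(y)}{y^6}\Big)^{1/2}\approx1.76.$$
The derivative $V_\ell'$ has the sign of $y^3\sqrt{1-y^2}-c_\ell/3$. Hence $V_\ell$ has a unique maximizer for $\ell\ne\ell_*$. For $\ell<\ell_*$ it is $0$. For $\ell>\ell_*$ it is the larger root $y_\ell$ of $y^3\sqrt{1-y^2}=c_\ell/3$.

Finally, let $\kappa=\kappa(\beta)>0$ be minus the fourth spatial derivative, at the origin, of the zero-field Parisi solution (Lemma 3).

**Theorem 2.** *Fix $\beta>1$. Let $\alpha\to0$ and $\lambda=\lambda(\alpha)\to1$, with $(\lambda-1)/\alpha^{1/4}\to\ell\in[-\infty,\infty]$. For every $\delta>0$ and all sufficiently small $\alpha$, the following hold at equilibrium.*

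*(i) If $\ell<\ell_*$, then $m^{(1)}<\delta\,\alpha^{3/16}$.*

*(ii) If $\ell>\ell_*$, then $|m^{(1)}-m_\ell|<\delta m_\ell$ and $m^{(2)}<\delta m_\ell$, where*
$$m_\ell^2=\frac8{3\kappa}\,y_\ell^3\,(\lambda-1)^{3/2}.$$

Since $Mr^4/\alpha\to\lambda^2$, the jump takes place at
$$M_c=\frac\alpha{r^4}\Big[1+2\ell_*\alpha^{1/4}+o(\alpha^{1/4})\Big],\qquad\rho_c=1-2\ell_*\alpha^{1/4}+o(\alpha^{1/4}).\tag{3}$$
As $\ell\downarrow\ell_*$, the root $y_\ell$ tends to about $0.956$, so the jump has order $\alpha^{3/16}$. The temperature affects its height through $\kappa$, but it drops out of (3).

The exponents come from a competition. For $\varepsilon=\lambda-1>0$, the archetypes generate a self-consistent field of variance $v\asymp\varepsilon^{3/2}$.

- If one archetype carries this field, the field is binary. It then gains a free energy of order $v^2\asymp\varepsilon^3$ over a Gaussian field.
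- If all archetypes share it, its direction can adapt to the noise. This gains a free energy of order $\varepsilon\sqrt\alpha$.

The two gains balance at $\varepsilon\asymp\alpha^{1/4}$. In (2), $y^3$ is the fraction of $v$ carried by one archetype, and the two terms of $V_\ell$ measure these two effects.

## Conclusions

In the large-dataset limit of unsupervised Hebbian learning, the parameter $\rho$ alone does not determine the onset of retrieval. The load makes the transition discontinuous and shifts it by a quarter power. The small-load limit of the threshold is $\rho=1$ at every finite $\beta>1$, whereas the threshold of (1) tends to $2/\pi$ as the temperature is lowered. The same statements hold for the visible layer of the restricted Boltzmann machine with Gaussian hidden units and the examples as weights, since its marginal is the Gibbs measure studied here.

Some questions remain open. Theorem 2 is an expansion at small load and fixed finite $\beta$, and we claim no uniformity as $\beta\to\infty$. For $1\le\lambda<\rho_c^{-1/2}$ we prove that the overlap is negligible compared with the jump, but not that it is exactly zero. Finally, $V_\ell$ acquires a second local maximum at $\ell=6^{1/4}<\ell_*$. This suggests a window of metastable retrieval, but we make no claim about dynamics.

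---

# Supplementary Information

## Appendix A: Reduction to Gaussian archetypes

We write $|\cdot|$ for the Euclidean norm and $z^{(1)}\ge z^{(2)}$ for the two largest absolute entries of a vector $z$. Let $\Xi$ be the $K\times N$ matrix of archetypes, and $G$ a standard Gaussian matrix of the same size. Both have operator norm $(1+\sqrt\alpha+o(1))\sqrt N$ with high probability. The concentration inequalities we use can be found in [16].

### 1. The large-dataset limit

**Definition 1.** Let $H$ be the SK Hamiltonian, that is, the centred Gaussian field with covariance $(\sigma\cdot\sigma')^2/(2N)$. Up to a $\sigma$-independent term, it equals $N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$. For a set $\Sigma$ of configurations, put
$$Z(\Sigma)=\sum_{\sigma\in\Sigma}\exp\beta\Big[H(\sigma)+\frac\lambda{2N}|\Xi\sigma|^2\Big].$$
We write $Z$ when $\Sigma$ is the whole cube.

**Proposition 1.** *Let $Z^{\rm ex}(\Sigma)$ be the corresponding sum for the original model. After a $\sigma$-independent shift of the energy, $N^{-1}\log[Z^{\rm ex}(\Sigma)/Z(\Sigma)]\to0$ in probability, for any nonempty sets $\Sigma$ that depend only on $\Xi$.*

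*Proof.* Condition on $\Xi$ and write $\eta^{\mu,a}=r\xi^\mu+\omega^{\mu,a}$. The entries of the $n=KM$ vectors $\omega^{\mu,a}$ are independent, centred and bounded, with variance $1-r^2$. Up to a shift,
$$-\frac{\mathcal H(\sigma)}{\sqrt{n/N}}=\frac{\lambda+o(1)}{2N}|\Xi\sigma|^2+\frac r{\sqrt{nN}}\,\Xi\sigma\cdot\Omega\sigma+\sum_{\mu,a}Y_{\mu,a}(\sigma).$$
Here $\Omega$ has rows $\sum_a\omega^{\mu,a}$, and
$$Y_{\mu,a}(\sigma)=(nN)^{-1/2}\sum_{i<j}\omega^{\mu,a}_i\omega^{\mu,a}_j\sigma_i\sigma_j.$$
With high probability $\|\Omega\|=O(\sqrt{MN})$, so the middle term is $O(rN)=o(N)$, uniformly in $\sigma$.

Each $Y=Y_{\mu,a}$ is centred and has the covariance of the Gaussian field $Y'=(1-r^2)(nN)^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$. Let $\theta=\sqrt{N/n}$, which tends to zero. Both $Y(\sigma)/\theta$ and $Y'(\sigma)/\theta$ have exponential tails, uniformly in $\sigma$ and $N$.

Let $\langle\cdot\rangle$ be any probability measure on $\Sigma$ independent of $Y$, and put $f(t)=\log\langle e^{tY}\rangle$. On $[0,\beta]$ we have $|f^{(j)}|\le8\langle|Y|^je^{\beta|Y|}\rangle\langle e^{\beta|Y|}\rangle$ for $j=1,3$. Therefore
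$$\mathbb Ef(\beta)=\tfrac{\beta^2}2\,\mathbb E\big[\langle Y^2\rangle-\langle Y\rangle^2\big]+O(\theta^3),\qquad\mathbb Ef(\beta)^2=O(\theta^2),$$
and the same holds for $Y'$.

Replace the $n$ fields one at a time by independent copies of $Y'$. The mean of the log-partition function changes by $O(n\theta^3)=o(N)$. By the Efron–Stein inequality, its variance is $O(n\theta^2)=O(N)$ in both models. The copies of $Y'$ add up to $(1-r^2)H$, up to a shift. Replacing $1-r^2$ by $1$ and $\lambda+o(1)$ by $\lambda$ costs $o(N)$. ∎

### 2. Condensed and non-condensed archetypes

The reduction in this subsection follows the scheme of [8], with the SK term and the overlap constraints added.

**Definition 2.** For $h\in\mathbb R^k$, let
$$\mathcal A_N(h)=\frac1{\beta N}\mathbb E\log\sum_\sigma\exp\beta\Big[H(\sigma)+\sum_{j\le k}h_j\,\xi^j\cdot\sigma+\frac\lambda{2N}|G\sigma|^2\Big]-\frac{|h|^2}{2\lambda}.$$
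For fixed $k$, these functions are locally Lipschitz in $h$, uniformly in $N$.

We introduce hidden variables $z\in\mathbb R^K$ with law $\nu=\mathcal N(0,\frac\lambda{\beta N}I)$. For $X=\Xi$ or $X=G$,
$$e^{\beta\lambda|X\sigma|^2/2N}=\int e^{\beta z\cdot X\sigma}\nu(dz).$$
Given $\sigma$, the vector $z$ is Gaussian with mean $\lambda X\sigma/N$ and covariance $\frac\lambda{\beta N}I$. Put $R=\lambda(2+\sqrt\alpha)+\sqrt{2\lambda\alpha/\beta}$. Then, with high probability and uniformly in $\sigma$,
$$|z|\le R,\qquad\|z-\lambda X\sigma/N\|_\infty=o(1).\tag{A1}$$

**Lemma 1.** *In the model of Definition 2, the law of $G\sigma$ under the disorder-averaged Gibbs measure is rotation invariant, also conditionally on $\|G\|$. Moreover, $\mathcal A_N(h)$ changes by $o(1)$ if $K$ changes by a bounded amount, or if $z$ is restricted to $\{|z|\le R,\ \|z\|_\infty\le\delta\}$ with $\delta>0$ fixed.*

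*Proof.* Replacing $G$ by $OG$, with $O$ orthogonal, preserves the law of $G$, its norm and the Gibbs measure. This proves the first claim. It follows that $\|G\sigma\|_\infty/N\to0$ in probability. So finitely many rows of $G$ contribute $o(N)$ to the energy, and by (A1) the restriction on $z$ has Gibbs probability tending to one. All the log-partition functions involved have variance $O(N)$, by the Poincaré and Efron–Stein inequalities. Their means therefore differ by $o(N)$. ∎

**Lemma 2.** *Let $f(X)=\log\int e^{\beta z\cdot X\sigma}\,d\pi(\sigma,z)$, where $\pi$ is a finite measure independent of $X$. If $\|z\|_\infty\le1$ and $\|z\|_4^4\le a$ on its support, then $|\mathbb Ef(\Xi)-\mathbb Ef(G)|\le C_\beta Na$. If $z=h$ is fixed, the difference is at most $\frac16\beta^4N\|h\|_4^4$.*

*Proof.* Interpolate along $\sqrt t\,\Xi+\sqrt{1-t}\,G$. For a uniform sign $\xi$, the trapezoid rule gives
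$$|\mathbb E[\xi\varphi(\xi)-\varphi'(\xi)]|\le\tfrac13\sup_{[-1,1]}|\varphi'''|.$$
Combined with Gaussian integration by parts, this shows that the entry $(\mu,i)$ contributes at most $\frac t6\mathbb E\sup|\partial_{\mu i}^4f|$ to the derivative in $t$.

Now $\partial^4_{\mu i}f$ is the fourth cumulant of $\beta z_\mu\sigma_i$. For $z=h$ it is at most $2\beta^4h_\mu^4$ in absolute value. In the first case it is at most $C_\beta\langle z_\mu^4\rangle$, because changing one entry by a bounded amount changes the Gibbs weights by a bounded factor. Sum over $\mu$ and $i$, and integrate in $t$. ∎

**Proposition 2.** *(a) For fixed $h$, we have $(\beta N)^{-1}\log Z\ge\mathcal A_N(h)-o(1)$ in probability.*

*(b) Let $\mathcal O\subset\mathbb R^2$, let $k\ge\max(2,R^2)$, and put $\delta_k=R/\sqrt k$. Then, in probability,*
$$\frac1{\beta N}\log Z\big(\{(m^{(1)},m^{(2)})\in\mathcal O\}\big)\le\sup_h\mathcal A_N(h)+C_\beta R^2\delta_k^2+o(1).$$
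*The supremum is over $h\in\mathbb R^k$ such that $|h|\le R$ and $(h^{(1)},h^{(2)})$ is within $\delta_k$ of $\lambda\mathcal O$.*

*Proof.* (b) By (A1), the restricted partition function is at most twice the integral over those $z$ with $|z|\le R$ and $(z^{(1)},z^{(2)})$ within $\delta_k$ of $\lambda\mathcal O$. Split this set according to the positions $I$ of the $k$ largest entries of $|z_\mu|$, and according to the cell of side $1/N$ that contains $z_I$. There are polynomially many pieces.

On each piece, replace $z_I$ by a representative value $h$. The weight of these coordinates is at most $e^{-\beta N|h|^2/2\lambda+O(\log N)}$. The other coordinates $z'$ lie in $\{|z'|\le R,\ \|z'\|_\infty\le\delta_k\}$, and we integrate over all of this set.

The resulting log-partition function is convex and $O(\sqrt N)$-Lipschitz in the disorder. Gaussian concentration and Talagrand's inequality allow us to replace it by its mean, simultaneously for all pieces. Since $\|z'\|_4^4\le R^2\delta_k^2$, Lemma 2 makes the rows outside $I$ Gaussian at the stated cost. Lemma 1 completes the bound.

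(a) For $j\le k$, use $\frac\lambda{2N}(\xi^j\cdot\sigma)^2\ge h_j\xi^j\cdot\sigma-\frac{Nh_j^2}{2\lambda}$. Restrict the other hidden variables to $\{|z'|\le R,\ \|z'\|_\infty\le\delta\}$. Apply concentration, Lemma 2 and Lemma 1, and then let $\delta\to0$. ∎

### 3. Proof of Theorem 1

By Lemma 2, the binary fields in $\mathcal A_N(h)$ can be replaced by a single Gaussian field $|h|g^0$, at a cost of at most $\beta^3\|h\|_4^4/6$. Put $u=g^0\cdot\sigma/N$. For every real $\vartheta$,
$$|h|u-\frac{|h|^2}{2\lambda}=\frac{\lambda u^2}2-\frac{(|h|-\lambda u)^2}{2\lambda}\le\frac{\lambda u^2}2+\vartheta\lambda u-\vartheta|h|+\frac{\lambda\vartheta^2}2.$$
The term $\lambda u^2/2$ makes $g^0$ an additional row of $G$. In the zero-field model with $K+1$ rows, Lemma 1 and the sub-Gaussian bound for a coordinate on a sphere give
$$\mathbb E\big[\langle e^{tu}\rangle\,\big|\,\|G\|\big]\le\exp\frac{t^2\|G\|^2}{2N(K+1)}.$$
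Take $t=\beta N\vartheta\lambda$, apply Jensen's inequality, and minimize over $\vartheta$. We obtain
$$\mathcal A_N(h)\le\mathcal A_N(0)-\frac{\alpha|h|^2}{2\lambda[\alpha+b(1+\sqrt\alpha)^2]}+\frac{\beta^3}6\|h\|_4^4+o(1).$$
Since $\|h\|_4^4\le(h^{(1)})^2|h|^2$, this implies
$$\mathcal A_N(h)\le\mathcal A_N(0)-\frac{\beta^3}6|h|^2\big[\lambda^2m_0^2-(h^{(1)})^2\big]+o(1).$$
For $h^{(1)}/\lambda\in[\delta/2,m_0-\delta/2]$, the loss is bounded below independently of $k$. Propositions 1 and 2, with $k$ large, prove the first claim.

For the second claim we use the standard second-moment bound for spiked matrices [17]. Let $\lambda<\lambda'<1$. The likelihood ratio of $(g_{ij}+\lambda'\xi_i\xi_j/\sqrt N)_{i<j}$ with respect to $(g_{ij})_{i<j}$ has second moment at most $(1-\lambda'^2)^{-1/2}$. The variance of a log-partition function with respect to the $g_{ij}$ is $O(N)$. By Cauchy–Schwarz, adding $\frac{\lambda'}{2N}(\xi^j\cdot\sigma)^2$ to the energy changes the free energy by $o(1)$. This can be done for $j=1,\dots,k$ in turn.

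Since $h_j\xi^j\cdot\sigma\le\frac{\lambda'}{2N}(\xi^j\cdot\sigma)^2+\frac{Nh_j^2}{2\lambda'}$, it follows that
$$\mathcal A_N(h)\le\mathcal A_N(0)-\tfrac12|h|^2(1/\lambda-1/\lambda')+o(1).$$
We conclude as before. ∎

## Appendix B: Statistical mechanics at small load

From now on $\beta>1$ is fixed, $\alpha\le1/4$ and $\lambda\in[1/2,2]$. The constants $c,C$ do not depend on $\alpha$, $\lambda$ or $k$.

### 1. The Parisi equation in a small field

An *order parameter* is a nondecreasing right-continuous function $\gamma:[0,L]\to[0,\beta]$. We regard $d\gamma$ as a measure of mass $\beta$, placing any missing mass at $L$. Let $\Phi=\Phi_\gamma$ solve
$$\partial_t\Phi+\tfrac12\big(\Phi''+\gamma\,\Phi'^2\big)=0,\qquad\Phi(L,x)=\phi(x):=\beta^{-1}\log2\cosh\beta x.\tag{B1}$$
Let $W$ be a Brownian motion, and let $dX_t=\gamma\Phi'(t,X_t)\,dt+dW_t$ with $X_0=0$. Put $\Gamma(t)=\mathbb E\,\Phi'(t,X_t)^2$. We use the following standard facts [18,19].

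- The function $\Phi$ is even and convex in $x$, and $|\Phi'|\le1$. Its spatial derivatives are bounded and depend uniformly continuously on $(t,x,L,\gamma)$, with $\gamma$ in the $L^1$ norm.
- The map $\gamma\mapsto\Phi_\gamma(0,0)$ is strictly convex, with functional derivative $\Gamma(t)/2$.
- The value $\Phi(0,0)$ is the maximum, over bounded adapted controls $a$, of
$$\mathbb E\Big[\Phi\Big(L,W_L+\int_0^L\gamma a\,dt\Big)-\frac12\int_0^L\gamma a^2dt\Big].\tag{B2}$$
This also holds for the terminal conditions generated by compactly supported spins below.

**Definition 3.** For $v\ge0$ and $L=1+v$, let
$$\mathcal Q_v(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^{1+v}(t-v)\gamma(t)\,dt.$$
Call its minimizer $\gamma_v$ and its minimum $F(v)$. For $\gamma=\gamma_v$, put $D(t)=\Gamma(t)-t+v$ and $t_0=\min\operatorname{supp}d\gamma_v$. Finally, let $T(y)=(3y-y^3)/2$.

By the Parisi formula [20], $F(0)$ is the limit of $(\beta N)^{-1}\mathbb E\log\sum_\sigma e^{\beta H}$. By Lopatto's theorem [13], $\operatorname{supp}d\gamma_0=[0,q_\beta]$ for some $q_\beta>0$.

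The next lemma is the Gaussian-field version of the small-field laws proved by Pei [14], which go back to Parisi and Toulouse [21]. The cubic profile below the support also appears in [14]. We include a proof of the form we need.

**Lemma 3.** *We have $\Phi_{\gamma_0}''(0,0)=1$, $\Phi_{\gamma_0}'''(0,x)<0$ for $x>0$, and $\kappa:=-\Phi_{\gamma_0}''''(0,0)>0$. As $v\downarrow0$:*

*(a) $t_0^3\sim3v/\kappa^2$, $\gamma_v(t_0)\ge ct_0$, and $D(t_0)=D'(t_0)=0$.*

*(b) $D$ is convex on $[0,t_0]$. Uniformly for $y\in[0,1]$, we have $D(t_0y)/v\to1-T(y)$ and $t_0D'(t_0y)/v\to-T'(y)$.*

*(c) Every order parameter satisfies $\mathcal Q_v(\gamma)\ge F(v)+\frac12\int_0^{t_0}D\gamma\,dt$.*

*(d) $F(v)=F(0)+v/2-(c_0+o(1))v^{5/3}$, where $c_0=\frac3{40}(3\kappa)^{2/3}$.*

*Proof.* Put $\mathcal D(t)=\int_t^{1+v}D$. Optimality of $\gamma_v$ means that $d\gamma_v$ is supported on the minimizers of $\mathcal D$. At support points in $(0,1+v)$ we therefore have $D=0$ and $D'\le0$. Convexity gives
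$$\mathcal Q_v(\gamma)-F(v)\ge\frac12\int\big[\mathcal D(t)-\mathcal D(t_0)\big]\,d\gamma(t).$$
The integrand is nonnegative. Restricting the integral to $[0,t_0]$ proves (c).

Itô's formula, with all derivatives evaluated at $(t,X_t)$, gives
$$D'=\mathbb E\Phi''^2-1,\qquad D''=\mathbb E\big[\Phi'''^2-2\gamma\Phi''^3\big]\quad\text{a.e.}\tag{B3}$$
On an interval where $\gamma$ is constant, it also gives
$$D'''=\mathbb E\big[\Phi''''^2-12\gamma\Phi''\Phi'''^2+6\gamma^2\Phi''^4\big].\tag{B4}$$
For $v=0$, the function $D$ vanishes on $[0,q_\beta]$, so $\Phi_{\gamma_0}''(0,0)=1$.

The odd function $u=\Phi_{\gamma_0}'''$ solves
$$\partial_tu+\tfrac12u''+\gamma_0\Phi'u'+3\gamma_0\Phi''u=0,$$
and $u(1,x)<0$ for $x>0$. On the positive half-line the drift lies in $[0,\beta]$ and the potential is nonnegative. The Feynman–Kac formula, with killing at zero, yields
$$-u(0,x)\ge c\,\mathbb P\Big(\min_{[0,1]}(x+W)>0,\ x+W_1\in[1,2]\Big).$$
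The right side is positive for $x>0$, and at least $c'x$ for $x\le1$. This proves the two sign statements.

Now let $v\downarrow0$. Compactness and uniqueness give $\gamma_v\to\gamma_0$ in $L^1$, and hence $t_0\to0$. Also $t_0\ge v$, because $D>0$ on $[0,v)$. Since $\Phi'''$ is odd, $\mathbb E\Phi'''(t,X_t)^2\le Ct$. So there is a fixed $\bar t\in(0,q_\beta)$ such that (B4) is positive for $t\le\bar t$ and all small $v$.

It follows that the support has no gap with both endpoints in $(0,\bar t]$. On such a gap, $D'$ would be strictly convex and nonpositive at both ends. It would then be negative inside, although $D$ vanishes at both ends.

For small $v$ the support meets $(\bar t/2,\bar t)$, so it contains $[t_0,\bar t/2]$. Thus $D=0$ on this interval, and $D(t_0)=D'(t_0)=0$.

On $[0,t_0]$ we have $X=W$, and therefore $\mathbb E\Phi'''(t,X_t)^2=(\kappa^2+o(1))t$ uniformly. By (B3), this quantity equals $D''(t)$ for $t<t_0$. Letting $t\downarrow t_0$ in (B3) gives $\gamma_v(t_0)\sim\kappa^2t_0/2$. Integrating $D''$ twice from $t_0$ and using $D(0)=v$ proves (a) and (b).

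Finally, $\gamma_v=0$ on $[0,v)$. So $F(v)$ is the minimum of $\mathbb E\Phi_\gamma(0,\sqrt vZ)-\frac12\int_0^1t\gamma\,dt$ over order parameters on $[0,1]$. It is therefore Lipschitz, and for almost every $v$,
$$F'(v)=\tfrac12\Phi_{\gamma_v}''(0,0)=\tfrac12\sqrt{1+D'(0)}=\tfrac12-\big(\tfrac18\kappa^2+o(1)\big)t_0^2.$$
Integration gives (d). ∎

### 2. Guerra's interpolation and a matching lower bound

The coupling between visible and hidden units is not convex. We make it convex by adding a weak SK interaction among the hidden units. Its effect will be smaller than the terms we need.

Put $\tau=\sqrt Nz$, and let $H'(\tau)$ be an independent centred Gaussian field with covariance $(\tau\cdot\tau')^2/(2N)$. For $x=(\sigma,\tau)$, the field
$$\hat H(x)=H(\sigma)+\tau\cdot G\sigma/\sqrt N+H'(\tau)$$
has covariance $(x\cdot x')^2/(2N)$. The norm bound for a $K\times K$ Wigner matrix gives, with probability exponentially close to one,
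$$|H'(\tau)|\le\tfrac32\sqrt\alpha\,|\tau|^2\quad\text{for all }\tau.\tag{B5}$$

We use the following known result. Let $\pi=\bigotimes_i\pi_i$ be a product of compactly supported finite measures, let $0<L\le L'$, and let $\gamma$ be an order parameter on $[0,L']$. Let $\Phi^i$ solve (B1) with terminal condition
$$\Phi^i(L',y)=\beta^{-1}\log\int e^{\beta yx-\beta^2(L'-L)x^2/2}\,\pi_i(dx).$$
Guerra's interpolation [22], which does not depend on the reference measure, gives
$$\begin{aligned}&\frac1{\beta N}\mathbb E\log\int e^{\beta\hat H(x)-\frac{\beta^2N}4(|x|^2/N-L)^2}\pi(dx)\\&\qquad\le\frac1N\sum_i\Phi^i(0,0)-\frac12\int_0^{L'}t\gamma\,dt+\frac\beta4(L'^2-L^2).\end{aligned}\tag{B6}$$
Suppose that all visible units share one fixed measure and all hidden units share another, neither being a point mass. Then the left side converges to the infimum, over $L'$ and $\gamma$, of the limit of the right side. This is the Parisi formula for convex multi-species models [23,24], as stated in [25, Theorem 1.1]. We have tilted the reference measure there by $e^{\beta^2L|x|^2/2}$. The order parameter is scalar because the covariance depends only on the total overlap.

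**Definition 4.** For $h\in\mathbb R^k$ and $s\ge0$, put $w=|h|^2$ and $v=w+s^2$. Let $B_h=\sum_jh_j\xi^j_1$. An order parameter on $[0,1+v]$ is *admissible* if it vanishes on $[0,w)$. For such $\gamma$, put
$$\mathcal Q_{v,h}(\gamma)=\mathbb E\,\Phi_\gamma(w,B_h)-\frac12\int_0^{1+v}(t-v)\gamma\,dt.$$

For admissible $\gamma$ we have $\Phi_\gamma(0,0)=\mathbb E\Phi_\gamma(w,\sqrt wZ)$. Moreover $\mathbb EB_h^4=3w^2-2\|h\|_4^4$ and $\mathbb EB_h^6\le15w^3$. Taylor's formula therefore gives, for $v\le1$,
$$\mathcal Q_{v,h}(\gamma)=\mathcal Q_v(\gamma)-\tfrac1{12}\Phi_\gamma''''(w,0)\,\|h\|_4^4+O(w^3).\tag{B7}$$

**Proposition 3.** *For admissible $\gamma$ and $d_0>0$, let $d(t)=d_0+\int_0^t\gamma$. Define*
$$\mathcal U(h,s)=\inf_{\gamma,d_0}\Big\{\mathcal Q_{v,h}(\gamma)-\frac v{2\lambda}+\frac{d_0s^2}2+\frac\alpha2\int_w^{1+v}\frac{dt}{d(t)}-\frac\alpha{2\beta}\log\big(\lambda\,d(1+v)\big)\Big\}.$$
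*Then $\limsup_N\mathcal A_N(h)\le\sup_{0\le s\le R}\mathcal U(h,s)$.*

*Proof.* By Lemma 1 we may restrict to $|z|\le R$. By Jensen's inequality, adding $H'$ does not decrease the free energy.

Fix $s$, $\gamma$ and $d_0$. Put $L=L'=1+s^2$ and $a=d(1+v)$. Consider a thin shell $|z|^2\approx s^2$. On it we may insert the penalty of (B6), and replace $e^{-\beta|\tau|^2/2\lambda}$ by $e^{-\beta a|\tau|^2/2}e^{\beta Ns^2(a-1/\lambda)/2}$. The error in the free energy vanishes with the width of the shell.

Drop the shell constraint, keeping $|\tau_\mu|\le R\sqrt N$, and apply (B6) with time shifted by $w$. The solution for each hidden unit is bounded by the explicit quadratic solution
$$\frac{y^2}{2d(t)}+\frac12\int_t^{1+v}\frac{dt'}{d(t')}-\frac1{2\beta}\log(\lambda a).$$
Since
$$\frac{as^2}2-\frac12\int(t-w)\gamma\,dt=\frac{d_0s^2}2-\frac12\int(t-v)\gamma\,dt,$$
we obtain the expression in braces. Choose nearly optimal $\gamma$ and $d_0$ for each $s$. By compactness, finitely many of the corresponding shells cover $|z|\le R$, and concentration completes the proof. ∎

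**Proposition 4.** *Let $h\in\mathbb R$ and $s\le1/2$. Let $p$ be Lipschitz and nondecreasing on $[w,1+v]$, with $p(w)=0$ and $p(1+v)=s^2$. Then*
$$\begin{aligned}\liminf_N\mathcal A_N(h)\ge{}&\inf_\gamma\Big\{\mathcal Q_{v,h}(\gamma)-\frac12\int_w^{1+v}(s^2-p)\gamma\,dt\Big\}-\frac v{2\lambda}\\&+\sqrt\alpha\int_w^{1+v}\sqrt{p'}\,dt-C\big(\alpha+\sqrt\alpha\,s^2+s^6\big),\end{aligned}$$
*where the infimum is over admissible $\gamma$.*

*Proof.* A gauge transformation makes the field $h\xi^1$ uniform. By (B5), we obtain a lower bound if we add $H'$ and multiply the density of each hidden unit by $e^{-3\beta\sqrt\alpha\,\tau^2/2}$. We also restrict to $|\tau_\mu|\le\Lambda:=\alpha^{-1/2}$, and insert the penalty of (B6) with $L=1+s^2$.

The Parisi formula now applies. It remains to bound its functional from below for every $\gamma$. In this proof we use unshifted time, so that $p$ is defined on $[0,L]$, and we set $p=s^2$ afterwards.

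The derivative of the functional with respect to $\gamma(t)$ is at most $\frac12(1+\alpha\Lambda^2-t)$, which is nonpositive for $t\ge2$. We may therefore take $\gamma=\beta$ beyond time $2$, which is equivalent to taking $L'=2$.

For the visible units, $\phi(y)-\frac\beta2(2-L)+\frac12\int_t^2\gamma$ is a subsolution on $[L,2]$, because $\phi''=\beta(1-\phi'^2)$. Their contribution is thus at least
$$\Phi_{\gamma|_{[0,L]}}(0,h)-\frac12\int_L^2(\beta-\gamma)\,dt.\tag{B8}$$

Let $\Psi$ be the solution for a hidden unit, and put $a=1/\lambda+3\sqrt\alpha+\beta(2-L)$. For $|n|\le\Lambda-1$, Jensen's inequality on the interval $[n-1,n+1]$ gives $\Psi(2,y)\ge yn-an^2/2-C$.

We use a martingale control, in the spirit of the dual formulas of [25]. Let $n_t=\int_0^t\sqrt{p'/\alpha}\,dW$, stopped when $|n_t|$ reaches $\Lambda-1$. The probability of stopping is at most $4e^{-1/(8s^2)}\le Cs^6$. Insert this control in (B2), and use $\mathbb E[n_2n_t]=\mathbb En_t^2$:
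$$\begin{aligned}\alpha\Psi(0,0)&\ge\alpha\,\mathbb E[n_2W_2]+\frac\alpha2\int_0^2\gamma\,\mathbb En_t^2\,dt-\frac{\alpha a}2\mathbb En_2^2-C\alpha\\&\ge\sqrt\alpha\int_0^L\sqrt{p'}\,dt+\frac12\int_0^2\gamma p\,dt-\frac{as^2}2-C(\alpha+s^6).\end{aligned}\tag{B9}$$
Add (B8), (B9) and the last two terms of (B6). The contributions of the interval $[L,2]$ combine into
$$\frac12\int_L^2(\beta-\gamma)(t-1-s^2)\,dt\ge0.$$
Discard this term, subtract $w/(2\lambda)$, and shift time by $w$. This gives the claim. ∎

### 3. The small-load limit

Put $F_\lambda(v)=F(v)-v/(2\lambda)$. For $x\in[0,1]$, let
$$\mathcal E(x)=\int_0^1\sqrt{T'(y\vee x^{1/3})}\,dy=\sqrt{3/8}\,\big[\pi/2-S(x^{1/3})\big].$$
Integrals of this type are familiar from the ground states of spherical spin glasses with full replica symmetry breaking [26].

**Proposition 5.** *Let $v\to0$, with $\alpha=O(v^{8/3})$ and $w/v\to x$. Put*
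$$\mathcal M=F_\lambda(v)+\frac\kappa{12}\|h\|_4^4+\sqrt{\alpha vt_0}\,\mathcal E(x).$$
*Then $\mathcal U(h,s)\le\mathcal M+o(v^2)$. If $h$ is a scalar, then also $\liminf_N\mathcal A_N(h)\ge\mathcal M-o(v^2)$.*

*Proof.* By Lemma 3 we have $v\asymp t_0^3$ and $\alpha=O(t_0^8)$. In particular $\sqrt{\alpha vt_0}=O(v^2)$, and the error in Proposition 4 is $o(v^2)$.

*Lower bound.* We have $D(w)\ge s^2\ge0$ and $D(t_0)=D'(t_0)=0$. So there is $t_1\in[w,t_0]$ with
$$D(t_1)+(w-t_1)D'(t_1)=s^2.$$
By Lemma 3(b), any limit point $y$ of $t_1/t_0$ satisfies $T(y)-yT'(y)=x$. This means $y=x^{1/3}$.

Take $p'(t)=-D'(t\vee t_1)$ on $[w,t_0]$, and $p'=0$ afterwards. Then $p(t_0)=s^2$. The function $s^2-p$ is the tangent to $D$ on $[w,t_1]$ and equals $D$ on $[t_1,t_0]$. By convexity it is at most $D$. Lemma 3(c) now gives, for every admissible $\gamma$,
$$\mathcal Q_v(\gamma)-\frac12\int_w^{1+v}(s^2-p)\gamma\,dt\ge F(v).$$

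A minimizer in Proposition 4 satisfies $\mathcal Q_v(\gamma)\le F(v)+O(v)$, as comparison with $\gamma_v$ shows. It therefore converges to $\gamma_0$, and the correction in (B7) is $\kappa h^4/12+o(v^2)$. Finally, Lemma 3(b) gives
$$\sqrt\alpha\int\sqrt{p'}\,dt=\sqrt{\alpha vt_0}\,\big(\mathcal E(x)+o(1)\big).$$

*Upper bound.* Fix a positive, nondecreasing, convex, Lipschitz function $\bar d$ on $[0,1]$. Choose $d_0=\sqrt{\alpha t_0/v}\,\bar d(0)$, and
$$\gamma(t)=\begin{cases}0,&t<w,\\ \sqrt{\alpha/(vt_0)}\;\bar d'(t/t_0),&w\le t<t_0,\\ \gamma_v(t),&t\ge t_0.\end{cases}$$
The middle piece is $O(t_0^2)$, whereas $\gamma_v(t_0)\ge ct_0$. So $\gamma$ is admissible for small $v$. It satisfies $\int_0^{t_0}\gamma=O(v)$ and converges to $\gamma_0$.

Let $u=\Phi_{\gamma_v}$. This function solves the backward heat equation on $[0,t_0]$ and agrees with $\Phi_\gamma$ at time $t_0$. Apply Itô's formula to both functions along the diffusion $X$ associated with $\gamma$:
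$$\Phi_\gamma(0,0)-u(0,0)=\int_0^{t_0}\gamma\,\mathbb E\Big[\Phi_\gamma'u'-\tfrac12\Phi_\gamma'^2\Big]dt\le\frac12\int_0^{t_0}\gamma\,\mathbb E\,u'(t,X_t)^2\,dt.$$
Both gradients are odd and Lipschitz. Hence $\|X_t-W_t\|_{L^2}=O(v\sqrt{t_0})$, and
$$\mathbb Eu'(t,X_t)^2=\mathbb Eu'(t,W_t)^2+O(vt_0).$$
It follows that
$$\mathcal Q_v(\gamma)\le F(v)+\frac12\int_0^{t_0}D\gamma\,dt+O(v^2t_0).$$

For $t\ge t_0$ we have $d(t)\ge d_0+ct_0(t-t_0)$. Therefore
$$\alpha\int_{t_0}^{1+v}\frac{dt}{d(t)}=O\Big(\frac\alpha{t_0}\log\frac1\alpha\Big)=o(v^2).$$
The logarithmic term in $\mathcal U$ is at most $C\alpha$. Using (B7) and Lemma 3(b), we arrive at
$$\mathcal U(h,s)\le F_\lambda(v)+\frac\kappa{12}\|h\|_4^4+\sqrt{\alpha vt_0}\,J(\bar d)+o(v^2),$$
where
$$2J(\bar d)=(1-x)\bar d(0)+\int_0^1\Big[(1-T)\bar d'+\frac1{\bar d}\Big]dy=-x\,\bar d(0)+\int_0^1\Big[T'\bar d+\frac1{\bar d}\Big]dy.$$

For $x<1$, the function $\bar d(y)=T'(y\vee x^{1/3})^{-1/2}$ is convex and nondecreasing, and it gives $J=\mathcal E(x)$ in the last expression. It is not Lipschitz at $y=1$, so we continue it linearly beyond a point close to $1$. By dominated convergence, the resulting values of $J$ approach $\mathcal E(x)$. For $x=1$, large constant functions give values approaching $0=\mathcal E(1)$. ∎

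### 4. Proof of Theorem 2

Let $\mathcal A_*=\sup_{h\in\mathbb R}\liminf_N\mathcal A_N(h)$. The Hopfield term is nonnegative, so $\mathcal A_*\ge F(0)$. Consider any choice of $h$ and $s$, depending on $\alpha$ and with $h$ of arbitrary dimension, such that
$$|h|\le R,\qquad s\le R,\qquad\mathcal U(h,s)\ge\mathcal A_*-\alpha.\tag{B10}$$
We shall show that $h^{(1)}=o(\alpha^{3/16})$ in case (i), and that $h^{(1)}\sim m_\ell$ and $h^{(2)}=o(m_\ell)$ in case (ii).

This suffices. Indeed, by Proposition 3, for small $\alpha$ every $h$ that violates the conclusion with $\delta/2$ in place of $\delta$ then satisfies $\limsup_N\mathcal A_N(h)\le\mathcal A_*-\alpha$. Propositions 1 and 2, with $k$ large at fixed $\alpha$, give the theorem.

*Step 1: $v$ tends to zero.* Let $\psi(v)=\Phi_{\gamma_0}(0,\sqrt v)-\Phi_{\gamma_0}(0,0)$. By Lemma 3, $\psi$ is strictly concave and $\psi'(0)=1/2$. In the definition of $\mathcal U$, take $\gamma(t)=\gamma_0(t-v)$ for $t\ge v$ and $\gamma=0$ before. Use $d(t)\ge d_0$ and optimize $d_0$. Jensen's inequality, applied to $(B_h+sZ)^2$, gives
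$$\mathcal U(h,s)\le F(0)+\psi(v)-\frac v{2\lambda}+C(\sqrt{\alpha v}+\alpha).$$
Since $\psi(v)<v/2$ for $v>0$ and $\lambda\to1$, condition (B10) forces $v\to0$.

*Step 2: the size of $v$.* Put $\varepsilon=\lambda-1$. Taking $\gamma=\gamma_v$ instead, and using (B7) and Lemma 3(d), we get
$$\begin{aligned}\mathcal U(h,s)&\le F_\lambda(v)+C(v^2+\sqrt{\alpha v}+\alpha),\\F_\lambda(v)&=F(0)+\frac{\varepsilon v}{2\lambda}-(c_0+o(1))v^{5/3}.\end{aligned}\tag{B11}$$
Suppose that $\ell\le0$. If $v/\alpha^{3/8}$ stayed bounded below along a subsequence, the term $-c_0v^{5/3}$ would dominate all positive terms, contradicting (B10). So $|h|^2\le v=o(\alpha^{3/8})$, which settles this case.

Now suppose that $\ell>0$, and put
$$v_*=\frac{8\varepsilon^{3/2}}{3\kappa}.$$
Then $\alpha=O(v_*^{8/3})$. For fixed $\zeta>0$,
$$F_\lambda(\zeta v_*)-F(0)=\tfrac12\varepsilon v_*\big(\zeta-\tfrac35\zeta^{5/3}+o(1)\big),$$
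and the bracket has its unique maximum at $\zeta=1$. Let $\bar v$ maximize $F_\lambda$ on a small fixed interval $[0,v_0]$. By (B11), $\bar v\sim v_*$.

Proposition 5 gives $\mathcal A_*\ge F_\lambda(\bar v)-o(v_*^2)$. The error in the first line of (B11) is $o(\varepsilon v_*+v^{5/3})$. Hence (B10) forces $v\sim v_*$.

*Step 3: how $v$ is shared.* We now have $t_0\sim2\sqrt\varepsilon/\kappa$. Consequently
$$\frac{\kappa v_*^2}{12}=\frac{16\varepsilon^3}{27\kappa},\qquad\sqrt{\tfrac38\,\alpha vt_0}\sim\frac{\sqrt2\,\varepsilon\sqrt\alpha}\kappa,$$
and the ratio of the second quantity to the first tends to $c_\ell$.

Apply the lower bound of Proposition 5 with $v=\bar v$ and $h^2=y^3\bar v$, where $y$ maximizes $V_\ell$. This gives
$$\mathcal A_*\ge F_\lambda(\bar v)+\frac{\kappa v_*^2}{12}\Big[\frac{\pi c_\ell}2+\max V_\ell-o(1)\Big].$$

For the pair in (B10), put $x_j=h_j^2/v$ and $x=\sum_jx_j\le1$. The upper bound of Proposition 5, applied along subsequences on which $x$ converges, and the inequality $F_\lambda(v)\le F_\lambda(\bar v)$ give
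$$\mathcal U(h,s)\le F_\lambda(\bar v)+\frac{\kappa v_*^2}{12}\Big[\frac{\pi c_\ell}2+V_\ell(x^{1/3})-\Big(x^2-\sum_jx_j^2\Big)+o(1)\Big].$$
Since $\alpha=o(v_*^2)$, these two bounds and (B10) imply
$$V_\ell(x^{1/3})\to\max V_\ell,\qquad x\Big(x-\max_jx_j\Big)\le x^2-\sum_jx_j^2\to0.$$

If $0<\ell<\ell_*$, then $x\to0$. In this case $|h|^2=o(v_*)=o(\alpha^{3/8})$, which proves (i).

If $\ell>\ell_*$, then both $x$ and $\max_jx_j$ tend to $y_\ell^3$. In this case $(h^{(1)})^2\sim y_\ell^3v_*=m_\ell^2$ and $h^{(2)}=o(m_\ell)$, which proves (ii). ∎
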